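\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\title{Tight bounds for packing cycles in undirected group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem with near-linear parameters for undirected graphs whose edges are labelled by an abelian group $\Gamma$.
It implies that if $\Gamma$ has no element of order two, then every such graph has either $k$ disjoint cycles of nonzero weight or $O(k\log k)$ vertices meeting all of them.
It also implies that whenever the cycles of length $\ell \bmod m$ satisfy the \EP{} property, they do so with a bound of $O_m(k\log k)$.
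Both bounds are best possible up to a constant factor.
For arbitrary $\Gamma$, and in particular for odd cycles, we prove the half-integral \EP{} property with a bound of $k\log^{O(1)}k$.
\end{abstract}

\section{Introduction}

A graph without $k$ disjoint cycles has a set of $O(k\log k)$ vertices meeting all its cycles, by a theorem of Erd\H{o}s and P\'osa \cite{EP}.
A family of cycles satisfies the \emph{\EP{} property} if the same holds for it with some function $f(k)$ in place of $O(k\log k)$.
For cycles with modularity constraints it is now known exactly when such a function exists, but much less is known about its size.
In this paper we determine its order of growth.

Let $\Gamma$ be an abelian group.
A \emph{$\Gamma$-labelled graph} $(G,\gamma)$ is an undirected graph with a map $\gamma:E(G)\to\Gamma$.
The \emph{weight} of a path or cycle is the sum of its labels, and we call it \emph{zero} or \emph{nonzero} accordingly.
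Wollan \cite{WolCycle} proved that nonzero cycles satisfy the \EP{} property if $\Gamma$ has no element of order two.
Thomas and Yoo \cite{TY} gave another proof through a flat wall theorem for group-labelled graphs.
We obtain the optimal bound.

\begin{theorem}\label{thm:nonzero}
There is an absolute constant $C$ such that if $\Gamma$ has no element of order two, then every $\Gamma$-labelled graph contains either $k$ disjoint nonzero cycles or a set of at most $Ck\log(k+1)$ vertices meeting all nonzero cycles.
\end{theorem}

This applies to cycles of length $\not\equiv0 \bmod m$ for odd $m$, with a constant independent of $m$.
It also contains the bound of Pontecorvi and Wollan \cite{PW} for cycles through a prescribed vertex set.

Dejter and Neumann-Lara \cite{DN} asked when the cycles of length $\ell\bmod m$ satisfy the \EP{} property.
Thomassen \cite{Tho} had shown that they do for $\ell=0$, and Thomas and Yoo \cite{TY} showed that they do when $m$ is an odd prime power.
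Gollin, Hendrey, Kwon, Oum, and Yoo \cite{GHKOY} gave the full answer: the property holds if and only if the order of $\ell$ in $\mbz/m\mbz$ is odd and has at most two prime divisors.
A bound of $O_m(k\log k)$ is known for $\ell=0$, by work of Cames van Batenburg, Huynh, Joret, and Raymond \cite{CHJR}.
We prove it in every case.

\begin{theorem}\label{thm:mod}
Suppose that the order of $\ell$ in $\mbz/m\mbz$ is odd and has at most two prime divisors.
Then every graph contains either $k$ disjoint cycles of length $\ell\bmod m$ or a set of at most $C_mk\log(k+1)$ vertices meeting all such cycles, where $C_m$ depends only on $m$.
\end{theorem}

If $\Gamma$ has an element of order two, then the \EP{} property fails for nonzero cycles.
It holds, however, for \emph{half-integral packings}: such a packing of size $k$ is a list of $2k$ cycles that uses each vertex at most twice.
This was proved for odd cycles by Reed \cite{Reed}, for all abelian groups in \cite{TY}, and in greater generality by Gollin, Hendrey, Kawarabayashi, Kwon, and Oum \cite{GHKKO}.
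We know of no earlier near-linear bound, even for odd cycles.

\begin{theorem}\label{thm:half}
There is an absolute constant $c$ such that for every abelian group $\Gamma$, every $\Gamma$-labelled graph contains either a half-integral packing of nonzero cycles of size $k$ or a set of at most $ck\log^c(k+1)$ vertices meeting all nonzero cycles.
\end{theorem}

None of these bounds can be lowered to $o(k\log k)$, unless $\Gamma$ is trivial.
Take a $d$-regular graph with $n$ vertices and girth $\Omega(\log n)$ \cite{ES}, so that every packing, even a half-integral one, has size $O(n/\log n)$.
For $d=6$, label each edge at random by $0$ or a fixed $g\ne0$.
After $n/12$ vertices are deleted, at least $3n/2$ edges lie outside a spanning forest, and each closes a zero cycle with conditional probability at most $1/2$.
By a union bound, for some labelling no $n/12$ vertices meet all nonzero cycles.
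For $d=16m$, deleting $n/4$ vertices leaves average degree at least $8m$, and hence cycles of $m$ consecutive even lengths \cite{Ver}.
One of these lengths is $\ell\bmod m$ if $\ell$ has odd order.

Thus Theorems \ref{thm:nonzero} and \ref{thm:mod} are tight, while Theorem \ref{thm:half} falls short of the lower bound by a polylogarithmic factor.
We do not know whether $O(k\log k)$ holds there.
Our proof shows that this would follow from the case of groups in which every element has order at most two.

The earlier qualitative proofs find all $k$ cycles around one very large wall.
We instead prove a structure theorem (Theorem \ref{thm:main}) which produces many disjoint subgraphs, each with a tangle of constant order, and then find one cycle in each.
Section \ref{sec:prelim} collects preliminaries.
Section \ref{sec:main} states the structure theorem and deduces Theorem \ref{thm:nonzero}.
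Theorems \ref{thm:mod} and \ref{thm:half} are proved in sections \ref{sec:mod} and \ref{sec:half}, and the structure theorem in sections \ref{sec:paths} and \ref{sec:pack}.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges but no loops, and cycles have length at least three.
(Subdividing edges shows that our theorems remain true if two parallel edges count as a cycle.)
Disjoint means vertex-disjoint, and logarithms have base 2.
A \emph{hitting set} for a family $\mcf$ of cycles is a vertex set meeting every member, and $\tau(\mcf)$ is the least size of one.
For a vertex set $V$, we write $N(V)$ for its set of neighbours outside $V$, and $\partial V$ for the set of vertices in $V$ with a neighbour outside $V$.

An \emph{$A$-path} is a nontrivial path that meets $A$ exactly in its ends.
An \emph{$A$-bridge} is an edge with both ends in $A$, or a component of $G-A$ (its \emph{interior}) together with the edges from it to $A$.
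Its vertices in $A$ are its \emph{attachments}.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree of maximum degree at most $\Delta$ whose vertices have weights in $[0,D]$.
By deleting edges we can split $T$ into subtrees of weight at most $(\Delta+1)D$, all but at most one of which have weight at least $D$.
\end{lemma}
\begin{proof}
Root $T$ and repeatedly detach a minimal rooted subtree of weight at least $D$.
\end{proof}

\subsection{Group-labelled graphs}

A path or edge is \emph{skew} if its weight $g$ satisfies $2g\neq0$.
A concatenation of non-skew paths is not skew.
If $\Gamma$ has no element of order two, then skew means nonzero.

\begin{theorem}\label{thm:Apaths}
If a $\Gamma$-labelled graph has no $j$ disjoint nonzero $A$-paths, then some set of at most $50j^4$ vertices meets them all \emph{\cite{WolPath}}.
If $2\Gamma=0$, then $2j-2$ vertices suffice \emph{\cite{CGGGLS}}.
\end{theorem}

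\begin{lemma}[Lemmas 2.3, 2.5, and 5.4 in \cite{TY}]\label{lem:TY}
The following hold in every $\Gamma$-labelled graph.
\begin{enumerate}
\item[(a)] If the graph is 3-connected and has a skew edge, then it has a nonzero cycle.
\item[(b)] If there are three disjoint paths from $A$ to a nonzero cycle, then there is a nonzero $A$-path.
\item[(c)] Let $P$ be a nonzero path, and let $Q_1,Q_2$ be disjoint nontrivial paths, each meeting $P$ only in its last vertex, which is internal to $P$.
Then some path other than $P$ between two leaves of $P\cup Q_1\cup Q_2$ is nonzero.
\end{enumerate}
\end{lemma}

\subsection{Tangles and 3-blocks}

A set $R\subseteq V(G)$ is \emph{2-attached} if every $R$-bridge has at most two attachments.
Its \emph{torso} is the labelled graph on $R$ with an edge $uv$ of label $g$ whenever some $R$-path from $u$ to $v$ has weight $g$.
Paths and cycles of the torso lift to paths and cycles of $G$ of the same weight, and this preserves packings and half-integral packings.
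Conversely, a cycle of $G$ with at least three vertices in $R$ gives a cycle of the torso of the same weight.

A set is \emph{2-inseparable} if no two of its vertices are separated by at most two other vertices.
A maximal such set is 2-attached, and its torso is a \emph{3-block}.
A 3-block with at least four vertices is 3-connected \cite{TY}.

We use tangles in the sense of \cite{RSX}.
A tangle of order $\theta$ selects, for each $Z\subseteq V(G)$ with $|Z|<\theta$, a \emph{large component} $\beta(Z)$ of $G-Z$, and $\beta(Z')\subseteq\beta(Z)$ when $Z\subseteq Z'$.
Conversely, a choice of components, any three of which share a vertex, defines a tangle.
For $|Z|\le\theta-3$, consider the vertices $v\notin Z$ such that $v\in\beta(Z\cup S)$ whenever $|S|\le2$ and $v\notin S$.
By Lemmas 2.8 and 2.9 in \cite{TY}, there are at least four of them and they form a 3-block, the \emph{large 3-block} of $G-Z$.

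The next lemma is standard; compare \cite{DJGT}.

\begin{lemma}\label{lem:linked}
Given a tangle of order greater than $2s$, there is a set $Y$ of $s$ vertices such that $|Y\setminus\beta(Z)|\le|Z|$ whenever $|Z|\le s$.
\end{lemma}
\begin{proof}
Choose $Y$ with $|Y|\le s$ and $|\beta(Y)|$ minimum.
Every set $Y'$ with $|Y'|<s$ has $|\beta(Y')|>|\beta(Y)|$, since we may add to it a vertex of $\beta(Y')$.
So $|Y|=s$.
For $Y'=Z\cup(Y\cap\beta(Z))$ we have $\beta(Y')=\beta(Y\cup Z)\subseteq\beta(Y)$, and hence $|Y'|\ge s$.
\end{proof}

\subsection{Resilient sets}

A set $X\subseteq V(G)$ is \emph{$k$-resilient} if the following holds for all $X'\subseteq X$, $Z\subseteq V(G)$, and $M\ge1$:
if every component of $G-Z$ contains at most $M$ vertices of $X'$, then $|X'|\le|Z|+Mk$.
Subsets of $k$-resilient sets are $k$-resilient, and the set in Lemma \ref{lem:linked} is 1-resilient.

\begin{lemma}\label{lem:resilient}
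If a family $\mcf$ of cycles of $G$ has no $k$ disjoint members, then every minimum hitting set $X$ for $\mcf$ is $k$-resilient.
\end{lemma}
\begin{proof}
Fewer than $k$ components of $G-Z$ contain a member of $\mcf$.
Replacing $X'$ by $Z$ and the vertices of $X'$ in these components gives another hitting set.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $\gamma_1,\gamma_2$ be two labellings of $G$ by abelian groups, possibly equal.
A subgraph $H$ is \emph{$\theta$-skew} if it has a tangle of order $\theta$ with the following property.
For every $Z\subseteq V(H)$ with $|Z|\le\theta-3$ and each $i\in\{1,2\}$, some two vertices of the large 3-block of $H-Z$ are joined in $H-Z$ by a $\gamma_i$-skew path.

A \emph{reduction} of $G$ is a pair $(Z,R)$ of disjoint vertex sets such that $R$ is 2-attached in $G-Z$ and, for some $i$, no $R$-path of $G-Z$ is $\gamma_i$-skew.
We allow $R=\emptyset$.

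\begin{theorem}\label{thm:main}
For every $\theta\ge3$ there is a constant $C$ such that if $X$ is a $k$-resilient set in $G$ with $|X|\ge Ck$, then one of the following holds.
\begin{enumerate}
\item[(1)] $G$ contains at least $|X|/(C\log|X|)$ disjoint $\theta$-skew subgraphs.
\item[(2)] There is a reduction $(Z,R)$ such that for every $Y$ with $|Y|\le|X|/C$, the components of $G-Z-Y$ that meet $R$ contain in total more than $|Z|+|Y|$ vertices of $X$.
\end{enumerate}
\end{theorem}

The proof has two parts.
If (2) fails, we first find $\Omega(|X|)$ disjoint skew paths whose ends are robustly 3-connected to $X$, by walks that use each vertex a bounded number of times.
The walks may be long and may cross each other often.
We then partition their union into few trees and cut each walk short once it has met a fixed number of trees.
The resulting incidence graph has $O(|X|)$ vertices and bounded degree, and a girth argument finds $\theta$-skew subgraphs that use only $O(\log|X|)$ trees each.
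Taking $X$ to be a minimum hitting set, rather than working in a single tangle, avoids a recursion that would cost a second logarithm.

For a tangle we get the following counterpart of Theorem 3.1 in \cite{TY}, whose bounds involve hypergraph Ramsey numbers.

\begin{cor}
For every $\theta\ge3$ there is $C$ such that if $G$ has a tangle of order at least $Ck\log(k+1)$, then either $G$ contains $k$ disjoint $\theta$-skew subgraphs, or there is a set $Z$ of at most $Ck\log(k+1)-3$ vertices such that, for some $i$, the large 3-block of $G-Z$ has no $\gamma_i$-skew edge.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} to a set from Lemma \ref{lem:linked} whose size is a large multiple of $k\log(k+1)$.
In outcome (2), $\beta(Z\cup S)$ meets $R$ whenever $|S|\le2$.
Taking $S$ to be the set of attachments of an $R$-bridge shows that every vertex of the large 3-block lies in $R$.
\end{proof}

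For packing and covering we use the following form.

\begin{cor}\label{cor:reduce}
For every $\theta\ge3$ there is $C$ with the following property.
Let $\mcf$ be a family of cycles of $G$ without $k$ disjoint members, such that every $\theta$-skew subgraph contains a member.
Then there is a reduction $(Z,R)$ with
\[\tau(\mcf)\le C\bigl(k\log(k+1)+\tau(\mcf')\bigr),\]
where $\mcf'$ consists of the members of $\mcf$ in $G-Z$ with at least three vertices in $R$.
\end{cor}
\begin{proof}
Let $X$ be a minimum hitting set for $\mcf$.
If $|X|$ is too small for Theorem \ref{thm:main} or outcome (1) holds, then $|X|=O(k\log(k+1))$.
So let $(Z,R)$ be as in (2), and let $Y_0$ be a minimum hitting set for $\mcf'$.

Call a member of $\mcf$ \emph{local} if it lies in a component of $G-Z$ meeting $R$ and has at most two vertices in $R$.
If it has two, they form its \emph{trace}.
Otherwise it lies in one $R$-bridge, whose attachments form its trace.
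Local members with disjoint traces are disjoint, so some set $Y_1$ of at most $2k$ vertices meets every trace.
Now consider the local members that avoid $Y_1$ and have a trace vertex outside $Y_1$.
Two of them are disjoint if these vertices differ, so the set $Y_2$ of all these vertices has size less than $k$.

Put $Y=Y_0\cup Y_1\cup Y_2$.
A local member avoiding $Y$ lies in the interior of a bridge whose attachments are all in $Y$.
Hence no component of $G-Z-Y$ that meets $R$ contains a member of $\mcf$.
The vertices of $X$ in these components can be replaced by $Z\cup Y$, so there are at most $|Z|+|Y|$ of them.
By (2), $|X|=O(|Y|)=O(k+\tau(\mcf'))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonzero}}

Take $\gamma_1=\gamma_2=\gamma$ and let $\mcf$ be the family of nonzero cycles.
By Lemma \ref{lem:TY}(a), every 3-skew subgraph contains a member of $\mcf$.
Apply Corollary \ref{cor:reduce}.
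Since $\Gamma$ has no element of order two, every $R$-path of $G-Z$ is zero, and so $\mcf'$ is empty. \qed

\section{Cycles of length $\ell$ mod $m$}\label{sec:mod}

We need to find one cycle of weight $\ell$ in a $\theta$-skew subgraph.
We do so by attaching paths to a wall of weight zero, following the strategy of \cite{Reed,HJW,GHKKO}.

\begin{lemma}\label{lem:fan}
Let $\Gamma$ have no element of order two, and let $A$ be a set of at least four vertices in a $\Gamma$-labelled graph.
Suppose that $u$ and $v$ are joined by a nonzero path, and that neither can be separated from $A$ by at most two other vertices.
Then there is a nonzero $A$-path.
\end{lemma}
\begin{proof}
Make $A$ a clique by adding zero edges.
Then $A\cup\{u,v\}$ lies in a 3-block, which is 3-connected and has a nonzero edge.
By Lemma \ref{lem:TY}(a) and (b), this 3-block has a nonzero $A$-path.
Its lift uses no added edge.
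\end{proof}

\begin{lemma}\label{lem:reroute}
Let $\mcq$ be a set of internally disjoint $A$-paths, at most three of which end at any vertex.
If there are $j$ disjoint nonzero $A$-paths, then there are $j$ such paths that together meet at most $9j$ members of $\mcq$.
\end{lemma}
\begin{proof}
Choose the $j$ paths with as few edges outside $\bigcup\mcq$ as possible.
At most $6j$ members of $\mcq$ share an end with them.
Follow each other member from one of its ends, and assign it to the first chosen path it meets, if any.
Suppose four members are assigned to $P$.
Two of them start at different vertices, and Lemma \ref{lem:TY}(c) applied to their initial segments gives a nonzero $A$-path that can replace $P$.
It omits a segment from an end of $P$ to one of these two members, and this segment has an edge outside $\bigcup\mcq$, a contradiction.
\end{proof}

We use the terminology for walls from \cite{TY}, and three facts.
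\begin{enumerate}
\item[(W1)] For every $r$, each tangle of large enough order has a truncation that is the tangle of an $r$-wall \cite[(2.3)]{RST}.
\item[(W2)] For all $m$ and $r$, each large enough $\mbz/m\mbz$-labelled wall contains an $r$-wall in which every path between two vertices of degree 3 is zero \cite{Tho}.
\item[(W3)] There is an increasing function $\psi$ such that if $W$ is a wall of size at least $\psi(z)$ and $|Z|\le z$, then all but at most $\psi(z)$ vertices of degree 3 lie in the large 3-block of $W-Z$.
\end{enumerate}
For (W3), take a vertex of degree 3 with no vertex of $Z$ within $2z+10$ bricks.
The subwall around it is a subdivision of a 3-connected graph.
So after two more vertices are deleted, the vertex is still joined to an intact horizontal path of $W$.

\begin{lemma}\label{lem:local}
For every $m$ there is $\theta$ with the following property.
Let $p,q$ be odd primes dividing $m$, possibly equal, and let the order of $\ell\in\mbz/m\mbz$ have no other prime divisor.
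Let $(H,\gamma)$ be a $\mbz/m\mbz$-labelled graph that is $\theta$-skew for $\gamma\bmod p$ and $\gamma\bmod q$.
Then $H$ has a cycle of weight $\ell$.
\end{lemma}
\begin{proof}
Put $z=50(10m^2)^4$ and $s=z+10$.
Let $b$ be the number of branch vertices of an $s$-wall, and put $y=\psi(z+b+2)$ and $j=z+y+1$.
If $\theta$ is large, then (W1) gives a wall $W_0$ for the tangle of $H$, and (W2) gives a wall $W\subseteq W_0$ as large as we wish in terms of these numbers.
Let $A$ be the set of vertices of degree 3 in $W$.
Every path in $W$ between two vertices of $A$ is zero.

There are $j$ disjoint $A$-paths that are nonzero modulo $p$.
Otherwise some set $Z$ of at most $50j^4$ vertices meets them all.
By (W3) for $W_0$, the set $A$ meets $\beta(Z\cup S)$ whenever $|S|\le2$.
As $H$ is $\theta$-skew, Lemma \ref{lem:fan} applied to $H-Z$ gives a contradiction.
The same holds for $q$.
By Lemma \ref{lem:reroute} we can choose these two families to meet at most $18j$ of the $A$-paths of $W$.
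So they avoid a compact $s$-subwall $W'$ with more than $y$ rows of bricks between it and the perimeter of $W$.
Let $A'\subseteq A$ be the set of its $s$ top nails, and let $H'=H-(V(W')\setminus A')$.

We claim that $H'$ has $10m^2$ disjoint $A'$-paths that are nonzero modulo $p$.
Otherwise some $Z$ with $|Z|\le z$ meets them all.
Let $Z'$ consist of $Z$ and the branch vertices of $W'$.
By (W3), one of our $j$ paths for $p$ avoids $Z$ and has both ends in the large 3-block of $W-Z'$.
Let $|S|\le2$.
Of the $s$ disjoint paths running upwards in $W$ from $A'$, one avoids $Z\cup S$.
It has more than $y$ vertices of degree 3, so it meets the large component of $W-Z'-S$.
Thus neither end can be separated from $A'$ in $H'-Z$ by two other vertices, contrary to Lemma \ref{lem:fan}.
The claim holds for $q$ as well.

By Lemma \ref{lem:reroute}, $H'$ has $2m^2$ disjoint $A'$-paths, half of them nonzero modulo $p$ and the other half nonzero modulo $q$.
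Among them are $m$ paths of one weight $g$ with $p\nmid g$, and $m$ other paths of one weight $g'$ with $q\nmid g'$.
The multiples of $g$ include the $p$-primary part of $\mbz/m\mbz$, and those of $g'$ include the $q$-primary part.
So $\ell=xg+x'g'$ for some $x,x'\in\{1,\dots,m\}$.
Keep $x$ paths of the first kind and $x'$ of the second.

While two or more paths remain, some two ends that are consecutive along the top of $W'$ belong to different paths.
Pair these ends and regard the two paths as one.
Finally pair the last two ends.
The pairs do not cross, so they can be joined by disjoint paths in $W'$, the $i$-th pair using the $(i+1)$-th horizontal path.
These paths are zero, and we obtain a cycle of weight $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
The case $\ell=0$ is Corollary 2.8 in \cite{CHJR}.
For $\ell\ne0$ we prove the bound for cycles of weight $\ell$ in $\mbz/m\mbz$-labelled graphs, by induction on $m$.
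Let $p,q$ be the prime divisors of the order of $\ell$, with $p=q$ if there is only one.
By Lemma \ref{lem:local}, Corollary \ref{cor:reduce} applies with $\gamma_1=\gamma\bmod p$ and $\gamma_2=\gamma\bmod q$.
We may assume that every label in the torso of $R$ in $G-Z$ is divisible by $p$.
If $p\nmid\ell$, then $\mcf'$ is empty.
Otherwise the torso is labelled by a cyclic group of order $m/p$ that contains $\ell$.
It has no $k$ disjoint cycles of weight $\ell$, so $\tau(\mcf')=O_m(k\log(k+1))$ by induction.
\end{proof}

\section{Half-integral packings}\label{sec:half}

Until the proof of Theorem \ref{thm:half}, we assume that $2\Gamma=0$ and $G$ is simple.
Then every nonzero closed walk contains a nonzero cycle.
Adding the same element to all labels at a vertex is called \emph{shifting}, and preserves the weights of cycles.
A subgraph with no nonzero cycle can be shifted so that all its edges are zero.
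Let $\nu(G)$ be the greatest length of a list of nonzero cycles that uses each vertex at most twice.

\begin{lemma}\label{lem:walks}
For every $A\subseteq V(G)$ and $j\ge1$, there are $j$ disjoint nonzero $A$-paths, or $j$ disjoint nonzero cycles, or a set of at most $3j$ vertices meeting all nonzero walks with both ends in $A$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Apaths}, we may delete at most $2j$ vertices so that no nonzero $A$-path remains.
Join a new vertex $a^*$ to the rest of $A$ by zero edges.
No block containing $a^*$ has a nonzero cycle, since such a cycle would pass through $a^*$ or have two disjoint paths to $A$, and would give a nonzero $A$-path.
The rest of the component of $a^*$ consists of disjoint pieces, each hanging from one vertex of these blocks.
If $j$ pieces contain nonzero cycles, we are done.
Otherwise delete the vertices from which such pieces hang.
Then every closed walk through $a^*$ is zero.
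\end{proof}

A \emph{separation} $(C,D)$ is a pair of vertex sets covering the graph with no edge between $C\setminus D$ and $D\setminus C$; its \emph{order} is $|C\cap D|$.
A set $Y$ is \emph{well-linked} if every separation has order at least $\min(|Y\cap C|,|Y\cap D|)$.
The next lemma is a version of an edge-deletion argument of Chekuri and Chuzhoy \cite{CC}.

\begin{lemma}\label{lem:minimal}
Let $G$ be edge-minimal such that $Y$ is well-linked, and let $U$ be a well-linked set of size $w\ge2$ in $G$.
Then there are at least $w/3$ disjoint paths from $Y$ to $U$.
\end{lemma}
\begin{proof}
Suppose not.
By Menger's theorem there is a separation $(C,D)$ of order less than $w/3$ with $Y\subseteq C$ and $|U\cap C|<w/3$.
Choose one of minimum order and then with $|D|$ minimum.
No vertex of $U$ is isolated, so $G[D]$ has an edge $uv$.
By minimality, $G-uv$ has a separation $(E,F)$ of order less than $\min(|Y\cap E|,|Y\cap F|)$, and we may assume $u\notin F$ and $v\notin E$.

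The separation $(C\cap E,D\cup F)$ of $G$ has larger order than $(E,F)$, because $Y$ is well-linked in $G$.
Therefore $|(E\cap F)\setminus C|<|(C\cap D)\setminus F|$.
It follows that the separation $(C\cup E\cup\{v\},D\cap F)$ of $G$ has order at most $|C\cap D|$.
Its second side omits $u$, so by the choice of $(C,D)$ its first side has at least $w/3$ vertices of $U$.
As $U$ is well-linked, $|U\cap D\cap F|<w/3$.
By symmetry $|U\cap D\cap E|<w/3$, and so $|U|<w$, a contradiction.
\end{proof}

A multigraph $H$ has \emph{expansion} $\alpha$ if at least $\alpha|S|$ edges leave each set $S$ of at most half its vertices.
Hatzel, Komosa, Pilipczuk, and Sorge \cite[Section 3]{HKPS} derived the following from the path-of-sets theorem \cite{CC} and the cut-matching game \cite{KRV}.

\begin{theorem}\label{thm:expander}
Every graph of sufficiently large treewidth $s$ contains, for some $w\ge s/\log^{O(1)}s$, disjoint paths $R_1,\dots,R_w$ whose first vertices $a_1,\dots,a_w$ form a well-linked set, together with the following.
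There is a multigraph $H$ on $\{1,\dots,w\}$ with maximum degree $O(\log^2w)$ and expansion $\Omega(1)$, and for each edge $e=ij$ of $H$ there is a path $Q_e$ from $R_i$ to $R_j$, the paths $Q_e$ being pairwise disjoint.
\end{theorem}

We also need the usual pruning of expanders.

\begin{lemma}\label{lem:prune}
Let $H$ have $n$ vertices, maximum degree at most $d$, and expansion $\alpha\le d$.
If $|F|\le\alpha n/(12d)$, then $H-F$ has an induced subgraph with expansion $\alpha/4$ that misses at most $5d|F|/\alpha$ vertices of $H$.
\end{lemma}
\begin{proof}
Starting from $H-F$, repeatedly remove a set $T$ of at most half the current vertices that sends fewer than $\alpha|T|/4$ edges to the rest.
Let $S$ be the union of the sets removed so far.
If $|S|\le2n/3$, then $\alpha|S|/2\le\alpha|S|/4+d|F|$, so $|S|\le4d|F|/\alpha\le n/3$.
After the next step we again have $|S|\le2n/3$.
\end{proof}

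\begin{lemma}\label{lem:separator}
Let $X$ be a minimum hitting set for the nonzero cycles of $G$.
Let $s$ be the least size of a set whose deletion leaves at most $3|X|/4$ vertices of $X$ in each component.
Then $s\le c\,\nu(G)\log^c(|X|+1)$ for an absolute constant $c$.
\end{lemma}
\begin{proof}
Since $s\le|X|$, we may assume that $s$ is large.
The components containing more than $3|X|/4$ vertices of $X$ define a tangle of order $s$.
Lemma \ref{lem:linked} gives a set $Y$ of size $\lfloor(s-1)/2\rfloor$, which is well-linked.
An edge-minimal subgraph in which $Y$ is well-linked has treewidth $\Omega(s)$, and we apply Theorem \ref{thm:expander} to it.
By Lemma \ref{lem:minimal}, there are at least $w/3$ disjoint paths from $Y$ to the vertices $a_i$.
If $|Z|\le w/10$, then at least $w/3-2|Z|>|Z|$ of these paths lie in $\beta(Z)$.
By well-linkedness,
\begin{equation}\label{eq:roots}
\text{$\beta(Z)$ contains all but at most $|Z|$ of $a_1,\dots,a_w$.}
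\end{equation}

Form $G^+$ from $G$ by adding, for each $i$, a vertex $h_i$ joined to every vertex $x$ of $R_i$ by an edge whose label is the weight of $R_i$ from $a_i$ to $x$.
A cycle through $h_i$ can use a subpath of $R_i$ instead, and so becomes a closed walk in $G$ of the same weight.
Hence any number of disjoint nonzero cycles in $G^+$ is a lower bound for $\nu(G)$.
The paths $Q_e$, extended to the vertices $h_i$, form a subdivision of $H$ in $G^+$.
We identify $i$ with $h_i$ and call the extended paths \emph{edge paths}.

Choose an integer $\lambda=O(\log^3w)$ such that Lemma \ref{lem:prune} can be applied three times in succession, starting from $H$, with $|F|\le w/(10\lambda)$ each time, so that each application loses at most $\lambda|F|$ vertices and leaves a graph of diameter less than $\lambda$.
Put $j=\lfloor w/(100\lambda)\rfloor$ and $j'=\lfloor j/(10\lambda)\rfloor$.
It suffices to find $j'/\lambda^2$ disjoint nonzero cycles in $G^+$, so suppose there are fewer.

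Take a maximal family of disjoint nonzero cycles in the subdivision of $H$, each using fewer than $2\lambda$ edge paths.
They cover at most $j$ vertices of $H$.
Prune these vertices to obtain $H_1$.
The fundamental cycles of a breadth-first search tree of $H_1$ are zero, so after shifting we may assume that all edges of its subdivision $W_1$ are zero.

Apply Lemma \ref{lem:walks} in $G^+$ with $V(H_1)$ and $j$.
Suppose it gives a set $Z$ with $|Z|\le3j$, and let $Z_0=Z\cap V(G)$.
By \eqref{eq:roots}, $\beta(Z_0)$ has a neighbour in $V(H_1)\setminus Z$, so it contains no nonzero cycle.
Then $X\cap\beta(Z_0)$ could be replaced by the smaller set $Z_0$, a contradiction.
So there are $j$ disjoint nonzero $V(H_1)$-paths.
Choose them with as few edges outside $W_1$ as possible, call them \emph{handles}, and let $O$ be the set of their ends.

No handle meets an edge path of $W_1$ whose ends are both outside $O$.
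Otherwise follow that edge path from one end to its first vertex $x$ on a handle.
One of the two segments of the handle ending at $x$ is nonzero.
Replacing the other segment by the piece of the edge path contradicts our choice.

Prune $O$ from $H_1$ to obtain $H_2$.
Let $G^*$ be obtained from $G^+$ by deleting the interiors of the edge paths of $H_2$; it contains all handles.
Let $Z$ be any set of at most $3j'$ vertices.
Prune from $H_1$ its vertices in $Z$ and the ends of its edge paths whose interiors meet $Z$.
The result $H'$ is connected, meets $H_2$, and misses at most $6\lambda j'$ vertices of $H_1$.
So some handle avoids $Z$ and has both ends in $H'$.
Extending both ends through $H'$ until they first reach $H_2$ gives a nonzero walk in $G^*-Z$ with ends in $H_2$.
By Lemma \ref{lem:walks}, $G^*$ has $j'$ disjoint nonzero $V(H_2)$-paths.

We close these paths into cycles one at a time, each through at most $\lambda$ vertices of $H_2$.
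If fewer than $j'/\lambda^2$ have been closed, then pruning the used vertices from $H_2$ loses fewer than $j'$ vertices.
Some path has both ends in what remains, and can be closed there.
This gives $j'/\lambda^2$ disjoint nonzero cycles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
First let $2\Gamma=0$, let $G$ be simple, and let $\tau$ be the least size of a hitting set.
Delete the set in Lemma \ref{lem:separator} and recurse on the components, each of which has a hitting set of size at most $3\tau/4$.
The recursion has depth $O(\log(\tau+1))$, and on each level the values of $\nu$ sum to at most $\nu(G)$.
Thus $\tau=O(\nu(G)\log^{c+1}(\tau+1))$, which gives the required bound.

In general, suppose there is no half-integral packing of size $k$, and apply Corollary \ref{cor:reduce} as in the proof of Theorem \ref{thm:nonzero}.
It remains to find a hitting set in the torso, whose labels lie in the subgroup $\{g:2g=0\}$.
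Its parallel edges have different labels, so a cycle through a pair of vertices joined by parallel edges can be made nonzero.
In the underlying simple graph, label these pairs $1\in\mbz$ and all other edges $0$.
By Theorem \ref{thm:nonzero}, $O(k\log(k+1))$ vertices meet all cycles through such pairs.
After deleting these vertices, the remaining parallel edges lie on no cycle and can be discarded.
Now the first case applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: finding skew paths}\label{sec:paths}

Consider a digraph with a set $B$ of \emph{sinks}.
A vertex set $S$ is \emph{linked} if there are $|S|$ disjoint directed paths from $S$ to $B$.
The linked sets are the independent sets of a matroid \cite{Mason}.
By Menger's theorem, the closure $F$ of a set $S$ has a \emph{separator}.
This is a linked set $X$ whose size is the rank of $F$, such that $F$ consists of the vertices from which every path to $B$ meets $X$.
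Every vertex of $X$ can be reached from $S$ by a path in $F$.

\begin{lemma}\label{lem:select}
Let $F_0\subseteq\dots\subseteq F_N$ be closed sets.
For $1\le i\le N$, let $S_i\subseteq F_i\setminus F_{i-1}$ be a set of at most $s$ vertices that is linked by paths avoiding $F_{i-1}$.
Then $\bigcup_{i\in I}S_i$ is linked for some $I$ with $|I|\ge N/(s+1)$.
\end{lemma}
\begin{proof}
Let $X_i$ be the separator of $F_i$.
Disjoint paths from all of $X_i$ to $B$ meet $F_i$ only in their first vertices.
We have two kinds of systems of disjoint paths:
\begin{enumerate}
\item[(a)] for each $y\in X_i\setminus F_{i-1}$, paths from $X_{i-1}$ to $X_i\setminus\{y\}$;
\item[(b)] paths from $S_i$ and all but at most $s$ vertices of $X_{i-1}$ to $X_i$.
\end{enumerate}
For (a), link the independent set $X_{i-1}\cup\{y\}$ to $B$.
For (b), delete the arcs with head in $F_{i-1}$.
Both $S_i$ and $X_{i-1}$ remain linked, so we can augment $S_i$ from $X_{i-1}$ to a linked set of size at least $|X_{i-1}|$.
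In both cases stop each path at its first vertex in $X_i$.
The paths then lie in $F_i$ and meet $F_{i-1}$ at most in their first vertices.

We process $i=N,N-1,\dots,1$.
We maintain disjoint paths to $B$ from the sets selected so far and from some \emph{live} vertices of $X_i$, meeting $F_i$ only in these live vertices.
The other vertices of $X_i$ are \emph{dead}; initially there are none.
If all paths of (b) that start in $S_i$ end at live vertices, select $i$ and use (b).
Otherwise one of them ends at a dead vertex $y\notin F_{i-1}$, and we use (a) for this $y$.
In either case prepend the new paths that end at live vertices, and discard the unextended paths from $X_i$.

When $i$ is selected, the number of dead vertices grows by at most $s$.
Otherwise it drops by at least one.
Hence $s|I|\ge N-|I|$.
\end{proof}

Fix an integer $L\ge8$ and a vertex set $A$.
A vertex $v$ of a graph $H$ is \emph{central} if, for every $S\subseteq V(H)\setminus\{v\}$ with $|S|\le2$, the component of $H-S$ containing $v$ has at least $3L$ vertices of $A$.
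A central vertex of a subgraph of $H$ is central in $H$.
The set of central vertices is 2-attached, since a bridge with three attachments contains a vertex with three internally disjoint paths to them, and that vertex would be central.

\begin{lemma}\label{lem:central}
If $H$ has no central vertex and $A\subseteq V(H)$, then we can delete at most $|A|/2$ vertices so that each component has at most $4L$ vertices of $A$.
\end{lemma}
\begin{proof}
Let $H'\subseteq H$ be connected with $\mu>4L$ vertices of $A$.
Then deleting at most two vertices leaves at most $3\mu/4$ of them in each component.
Otherwise the components with more than $3\mu/4$ of them define a tangle of order 3, and the vertices of its large 3-block are central.
Repeat this in every component with more than $4L$ vertices of $A$.
By induction on $\mu$, distinguishing whether zero, one, or more such components arise, at most $2\mu/L-4$ steps are needed.
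They delete at most $4\mu/L\le\mu/2$ vertices.
\end{proof}

\begin{lemma}\label{lem:cores}
For every $L\ge8$ there is $c$ with the following property.
Let $A$ be a $k$-resilient set in $(G,\gamma)$ with $|A|\ge ck$.
Either outcome (2) of Theorem \ref{thm:main} holds with $A,c,\gamma$ in place of $X,C,\gamma_i$, or there are at least $|A|/c$ disjoint skew paths $P_i$ such that:
\begin{enumerate}
\item[(a)] There are disjoint sets $K_i$ and a set $\Pi$ with $|\Pi|\le|A|$, such that $K_i$ contains the interior of $P_i$, and $\Pi$ contains $N(K_i)$ and the ends of $P_i$.
\item[(b)] Each end $w$ of each $P_i$ is the start of $3L$ walks with distinct last vertices in $A$, and no vertex other than $w$ lies on more than $L$ of them.
\item[(c)] Together, all these walks visit each vertex at most $2L$ times, not counting their starts, and at most two of them end at any vertex.
\end{enumerate}
\end{lemma}
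\begin{proof}
Define a digraph as follows.
Each vertex $x$ of $G$ has $L$ \emph{copies}, $3L$ \emph{ports}, and one \emph{probe}.
Each of these sends an arc to every copy of every neighbour of $x$.
Each $a\in A$ also has a sink $a^*$, which receives an arc from every copy of $a$.

Every closed set $F$ below is generated by a set that contains no sink and is invariant under permuting the copies of a vertex.
Let $V(F)$ be the set of vertices of $G$ whose copies lie in $F$, and let $r$ be the rank of $F$.
The separator of $F$ contains all copies of each vertex of $\partial V(F)$, and a copy or the sink of each vertex of $A\cap V(F)$.
Thus
\begin{equation}\label{eq:flat}
|\partial V(F)|\le r/L\qquad\text{and}\qquad|A\cap V(F)|\le r.
\end{equation}
Every vertex of the separator is reachable in $F$ from the generators.
Hence $a^*\in F$ only if $a\in V(F)$.
Likewise, a port or probe of $x$ that is not a generator lies in $F$ only if all neighbours of $x$ are in $V(F)$.

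Put $N=\lfloor|A|/(50L)\rfloor$.
Suppose that $i<N$ and that paths $P_1,\dots,P_i$ with ends $u_j,v_j$ have been chosen.
Let $F_i$ be generated by the copies and ports of these ends, so its rank is at most $8Li$.
Put $V_i=V(F_i)$, and let $R_i$ be the set of central vertices of $G-V_i$.

We also maintain a growing set of \emph{marked} vertices, initially empty.
While some $x\in V_i$ has its probe outside the closure of $F_i$ and the probes of the marked vertices, mark $x$.
Let $F^+$ be the resulting closure, and put $V^+=V(F^+)$.
Every unmarked vertex of $V_i$ has all its neighbours in $V^+$.
The set $F^+$ lies in the closure of $F_i$ and the probes of the at most $8i$ vertices of $\partial V_i$, so its rank is at most $9Li$.
The probes of the marked vertices are independent, so at most $9Li$ vertices are marked.

Suppose that $G-V_i$ has a skew $R_i$-path whose bridge has interior disjoint from $V^+$.
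Take this path as $P_{i+1}$, and the (possibly empty) interior as $K_{i+1}$.
Then $N(K_{i+1})$ consists of ends of $P_{i+1}$ and marked vertices.

Suppose instead that there is no such path.
Let $Z$ consist of $\partial V^+$ and the attachments of the $R_i$-bridges of $G-V_i$ whose interiors meet $\partial V^+$.
By \eqref{eq:flat}, $|Z|\le27N$.
Put $R=R_i\setminus(V^+\cup Z)$.
Each component of $G-Z$ lies inside $V^+$ or avoids it, so $R$ is 2-attached in $G-Z$.
An $R$-path of $G-Z$ is an $R_i$-path whose bridge has interior disjoint from $V^+$, so it is not skew.
Thus $(Z,R)$ is a reduction.

Given $Y$, consider the components of $G-Z-Y$ that avoid both $V^+$ and $R$.
They avoid $R_i$ and so have no central vertices.
If they contain $\mu$ vertices of $A$, then Lemma \ref{lem:central} and resilience give $\mu\le|Z|+|Y|+\mu/2+4Lk$.
Hence the components meeting $R$ contain at least
\[|A|-9LN-3(|Z|+|Y|)-8Lk\]
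vertices of $A$.
We have $9LN+4|Z|\le|A|/2$.
So for large $c$ this number exceeds $|Z|+|Y|$ whenever $|Y|\le|A|/c$, and outcome (2) holds.

We may therefore assume that $P_1,\dots,P_N$ are found.
Let $\Pi$ consist of their ends and the marked vertices.
For $j>i$, the ends of $P_j$ are central in $G-V_{i-1}$ and so lie outside $K_i$.
The connected set $K_j\cup V(P_j)$ avoids $V_{j-1}$, which contains $N(K_i)$ and the ends of $P_i$.
So the paths are disjoint and (a) holds.

Let $w$ be an end of $P_i$.
As $w$ is central in $G-V_{i-1}$, Menger's theorem gives three paths in $G-V_{i-1}$ from $w$ to $A$, disjoint apart from $w$, whose last vertices avoid any given set of fewer than $3L$ vertices.
Choose $L$ such triples in turn, with $3L$ distinct last vertices other than $w$.
Route the $j$-th triple through the $j$-th copies.
This links the ports of $w$ by paths avoiding $F_{i-1}$.

Apply Lemma \ref{lem:select} to two disjoint copies of the digraph, with $S_i$ consisting of the ports of $u_i$ in the first and of $v_i$ in the second.
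Keep the selected paths $P_i$, of which there are at least $N/(6L+1)$.
The directed paths from their ports project to walks in $G$ satisfying (b) and (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: packing skew subgraphs}\label{sec:pack}

Put $\kappa=3\theta$, and choose $t$ with $\kappa(1-1/\kappa)^t\le1/200$.
Put $c_0=t\,8^{t+1}$ and $L=4c_0$.
In this section, \emph{bounded} and $O(\cdot)$ refer to constants that depend only on $\theta$.
We choose an integer $D$ large in terms of all such constants, and then $C$ large in terms of $D$.
Assume that outcome (2) fails.

\subsection{Pairs and tails}

Apply Lemma \ref{lem:cores} to $\gamma_1$ and $X$, and call the resulting paths \emph{cores of type 1}.
Fix one end of each and one walk from that end.
The last vertices of these walks form a set $X'\subseteq X$ of size $\Omega(|X|)$.
Apply Lemma \ref{lem:cores} to $\gamma_2$ and $X'$ to obtain \emph{cores of type 2}, and again fix one end of each and one walk from it.
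Let $\Pi$ be the union of the two sets given by part (a).

Concatenating the fixed walks gives $\Omega(|X|)$ walks between fixed ends of the two types, with each vertex on at most $7L$ of them.
By Menger's theorem there are $N=\Omega(|X|)$ disjoint paths, possibly trivial, between fixed ends of the two types.
We call them \emph{links}.
A link together with its two cores is a \emph{pair}, and we discard all other cores.
Each pair has $12L$ walks.
Let $B\subseteq X$ be the set of last vertices of the walks of all pairs.
At most four walks end at any vertex, so $3LN\le|B|\le12LN$.

Let $\Delta_0$ be a large bounded constant.
Consider the forests in $G$ of maximum degree at most $\Delta_0$ that contain $B$ and all links, and in which every vertex of degree at most one is in $B$ or is an end of a link.
Choose one, $F$, with as few components as possible, and let $Z_0$ be its set of vertices of degree $\Delta_0$.
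Counting leaves, we may choose $\Delta_0$ so that $|Z_0|\le N/(1000L)$.
Each component of $G-Z_0$ meets at most one component of $F$, as otherwise we could add a path to $F$.

Call a component of $F$ \emph{big} if it has at least $D$ vertices of $B$.
By resilience, at most $|Z_0|+Dk\le N/500$ vertices of $B$ lie outside the big components.
A link lies in a big component if the fixed walk from its end of type 1 avoids $Z_0$ and ends in a big component.
By Lemma \ref{lem:cores}(c), this holds for all but at most $N/100$ links.
Use Lemma \ref{lem:tree} to split the big components into at most $2|B|/D$ \emph{initial trees}, each with at most $M=(\Delta_0+1)D$ vertices of $B$.

\begin{claim}
All but at most $LN/100$ vertices of $B$ are the start of a walk, called its \emph{tail}, that meets at least $t$ initial trees, in such a way that the tails visit each vertex at most $c_0$ times in total.
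\end{claim}
\begin{proof}
Let $B'$ be a set of at least $4Mk$ vertices of $B$ in initial trees.
There are at least $|B'|/4$ disjoint $B'$-paths with ends in different initial trees.
To see this, take a vector space over $\mbz/2\mbz$ with a basis indexed by the initial trees, and label each edge by the sum of the basis vectors of the trees of its ends in $B'$.
If the paths did not exist, then Theorem \ref{thm:Apaths} would give at most $|B'|/2$ vertices meeting all such paths, contrary to resilience.

Split the initial trees into two classes so that at least half of these paths join the two classes.
Orient those paths towards the second class, and repeat with the set of their last vertices in place of $B'$.
After $t-1$ rounds, concatenation gives tails for at least $|B'|/8^t$ vertices of the original set $B'$, provided $|B'|\ge4\cdot8^tMk$.
These tails visit each vertex at most $t$ times in total.

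Apply this repeatedly to the vertices of $B$ in initial trees that have no tail yet.
After at most $8^{t+1}$ applications, at most $|B|/2000$ of them remain.
Finally, $|B|/2000+N/500\le LN/100$.
\end{proof}

Extend each walk of each pair by the tail of its last vertex, if there is one.
At most $LN/25$ walks are not extended.
If $w$ is an end of a core, then any other vertex lies on at most $L+c_0$ of the extended walks belonging to that end.
Moreover, each vertex lies in the links, cores, or extended walks of at most $c_1$ pairs, where $c_1$ is bounded.

\subsection{Shortening the walks}

Take the union of the initial trees, the cores, and the extended walks, and let $U$ consist of its components that contain an initial tree.
The maximum degree $\Delta$ of $U$ is bounded.
Extend the initial trees to a spanning forest of $U$ with one initial tree in each component, and call its components \emph{nodes}.
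We will split the nodes further.
The \emph{$s$-stub} of an extended walk is its shortest initial segment meeting $s$ nodes.
It exists for $s\le t$, and can only get shorter when nodes are split.

\begin{claim}
The nodes can be split so that there are $n=O(N/D)$ of them, each containing at most $(\Delta+1)D$ vertices of $\Pi$ and meeting at most $t(\Delta+1)D$ of the $t$-stubs.
\end{claim}
\begin{proof}
First apply Lemma \ref{lem:tree} with weight one on each vertex of $\Pi$.
Then, for $s=1,\dots,t$, apply it with each vertex weighted by the number of current $s$-stubs ending there.
These weights are bounded, and so are at most $D$.
Each application creates $O(N/D)$ new nodes, as $|\Pi|\le2|X|=O(N)$.

Apart from its last vertex, an $s$-stub lies in nodes met by the corresponding $(s-1)$-stub.
By induction, after step $s$ each node meets at most $s(\Delta+1)D$ of the $s$-stubs.
\end{proof}

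From now on the nodes are fixed, and \emph{stub} means $t$-stub.
At most $n$ edges were deleted in all the splittings, so all but at most $N/100+n$ links lie within a single node.

A node meeting a core $P_i$ lies inside $K_i$, or contains an end of $P_i$, or contains an edge from $K_i$ to $\Pi$.
The sets $K_i$ of each type are disjoint.
Hence each node meets $O(D)$ cores, and there are $O(N)$ incidences between nodes and cores.
In particular, for all but at most $N/10$ pairs, the two cores meet a bounded number of nodes.

Colour the nodes independently and uniformly with $\kappa$ colours.
Call a walk \emph{good} if it was extended and its stub meets every colour.
Each stub meets $t$ nodes, so for some colouring at most $LN/25+12LN/200=LN/10$ walks are not good.
Fix this colouring.
At most $N/5$ pairs have $L/2$ or more walks that are not good.

Discarding all the exceptional pairs above leaves at least $N/2$ pairs.
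We now regard a pair as the union of its link, its cores, and the stubs of its good walks.
Since $2(L+c_0)=5L/2$, each remaining pair has the following property.
\begin{equation}\label{eq:survive}
\parbox{0.8\textwidth}{If $w$ is an end of one of its cores, $|S|\le2$, and $w\notin S$, then one of its stubs starts at $w$ and avoids $S$.}
\end{equation}

Put $g=c_1\kappa$.
Give weight one to the end of type 1 of each remaining link, and apply Lemma \ref{lem:tree} inside each node with $g$ in place of $D$.
(The nodes themselves are not changed.)
For each resulting subtree of weight at least $g$, form a \emph{unit}, the union of this subtree and $g$ of the corresponding pairs.
There are at least $(N/2-gn)/((\Delta+1)g)=\Omega(N)$ units.
Each unit is connected and meets a bounded number of nodes.
Each vertex lies in at most $c_1+1$ units, and each node meets $O(D)$ units.

\subsection{Closing up a unit}

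Put $f=(c_1+1)\kappa$.
The next claim uses the greedy construction of sparse spanners \cite{ADDJS}.

\begin{claim}\label{cl:close}
Given more than $2fn$ units, there is a $\theta$-skew subgraph that is a union of some of these units and some nodes they meet, and that meets only $O(\log n)$ nodes.
\end{claim}
\begin{proof}
Let $d=\lceil\log n\rceil$.
For each colour $a$ and each $j\in\{1,\dots,f\}$, start with an edgeless graph $H_{a,j}$ on the nodes of colour $a$.
Consider the given units in turn.
If a unit meets two nodes that are at distance more than $2d$ in some $H_{a,j}$, add one such edge to one such graph, and label the edge by the unit.
Each $H_{a,j}$ has girth more than $2d$.
So it has no subgraph of minimum degree 3, and has at most twice as many edges as vertices.
Therefore some unit $Q$ adds no edge.

Each $H_{a,j}$ has a connected subgraph with $O(d)$ edges that contains all nodes of colour $a$ met by $Q$.
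Let $J_{a,j}\subseteq G$ be the union of its nodes and of the units labelling its edges.
Then $J_{a,j}$ is connected and meets every stub of $Q$.
Let $H$ be the union of $Q$ and all $J_{a,j}$.
It meets $O(\log n)$ nodes, and we show that it is $\theta$-skew.

Let $Z\subseteq V(H)$ with $|Z|<\kappa$.
For some colour $a$, no node of colour $a$ meets $Z$.
Fewer than $f$ units meet $Z$, and each labels at most one edge, so some $J_{a,j}$ avoids $Z$.
Also, one of the $g$ pairs of $Q$ avoids $Z$.
All graphs $J_{a,j}$ that avoid $Z$ meet the stubs of this pair, so they lie in one component of $H-Z$, which we call $\beta(Z)$.
We have $\beta(Z')\subseteq\beta(Z)$ when $Z\subseteq Z'$.
As $\kappa=3\theta$, any three of these components for sets of size less than $\theta$ share a vertex.
They therefore define a tangle of order $\theta$ in $H$.

Now let $|Z|\le\theta-3$, and take a pair of $Q$ that avoids $Z$.
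Let $w$ be an end of one of its cores, and let $|S|\le2$ with $w\notin S$.
By \eqref{eq:survive}, some stub from $w$ avoids $Z\cup S$.
It meets some $J_{a,j}$ that avoids $Z\cup S$, so $w\in\beta(Z\cup S)$.
Thus the ends of both cores lie in the large 3-block of $H-Z$, and the core of type $i$ is the required $\gamma_i$-skew path.
\end{proof}

Since $n=O(N/D)$ and $D$ is large, half the number of units exceeds $2fn$.
Apply Claim \ref{cl:close} repeatedly.
After each application, remove all units that meet a node met by the subgraph just found.
The subgraphs obtained are disjoint, and each removes $O(D\log n)$ units.
We can continue while half of the units remain, and so we obtain $\Omega(|X|/(D\log|X|))$ disjoint $\theta$-skew subgraphs.
This is outcome (1), and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
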